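\documentclass[11pt]{article}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{informaltheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{protocol}{Protocol}
\mdfdefinestyle{shade}{backgroundcolor=black!4,hidealllines=true}

\newcommand{\Bdd}{B_2^d}
\newcommand{\D}{\mathcal D}
\newcommand{\Dlo}{\underline D}
\newcommand{\Dup}{\overline D}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Real}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}

\title{Query-Dependent Reading for Inner-Product Estimation:\\
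A Nearly Tight Separation at All Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An encoder writes $Wd$ bits about a vector $x$ in the unit ball of
$\Real^d$. A reader later receives $y$, probes $Rd$ of the bits, and
estimates $x^\top y$. The normalized risk is $d$ times the worst-case
mean-squared error. Balasubramanian, Bhandari, and Kasiviswanathan showed
that the limiting optimum is $1/(4^R-1)$ when addresses ignore the query.
They also showed that query-dependent addresses achieve risk of order
$1/(R\log\Lambda)$ for large $\Lambda=W/R$. At fixed $R$, their lower
bound has order $\Lambda^{-2R}$, which leaves an exponential gap.

We nearly close this gap, uniformly in the rates. For all $0<R\le W$, the
asymptotic normalized minimax risk lies between
\[
 \frac1{4^R\Lambda^{16R}-1}
 \qquad\text{and}\qquad
 \frac1{4^R\Lambda^{cR/L}-1},
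 \qquad L=10^{\log^*\min\{\Lambda,\,R\log\Lambda\}},
\]
where $c>0$ is absolute and $\log^*$ is the iterated logarithm. The upper
bound is new and uses a single read batch. Thus, the risk decays almost
polynomially in the storage, and every $W>R$ gives a strict advantage over
query-independent reading. At fixed $R$, the factor $L$ disappears if the
cell alphabet grows with $W$, even as slowly as a fixed iterate of the
logarithm.
\end{abstract}

\section{Introduction}

A vector that is stored once and compared with many later queries has two
costs: the bits it occupies and the bits each comparison fetches. The keys
in a transformer's attention cache are an example \cite{readkv}.
Balasubramanian, Bhandari, and Kasiviswanathan \cite{bbk} formulated the
resulting estimation problem in the bit-probe model. A source $x$ in the
Euclidean unit ball $\Bdd$ is encoded in $\lfloor Wd\rfloor$ bits. Given a
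query $y\in\Bdd$, a reader inspects $\lfloor Rd\rfloor$ of them and
estimates $x^\top y$. The normalized risk is the worst-case mean-squared
error (MSE) multiplied by $d$, and $d\to\infty$ at fixed rates.

Their main theorem separates two kinds of access. If addresses do not
depend on $y$, the optimal normalized risk is $1/(4^R-1)$ for every
$W\ge R$. If they may depend on $y$, risk $(\pi/4+o(1))/(R\log\Lambda)$ is
achievable as $\Lambda=W/R\to\infty$. This has the optimal order when
$R\log\Lambda\to0$. However, the separation is stated at a fixed read
rate, and there their best lower bound has order $\Lambda^{-2R}$. They also
leave open which rate pairs admit any advantage.

\begin{quote}
\centering
\emph{How much surplus storage does a query-dependent reader need, and how
fast does its error fall as the surplus grows?}
\end{quote}

We show that any positive surplus helps, and that the polynomial lower
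bound is nearly attained. Theorem~\ref{thm:main} is the formal statement.

\begin{informaltheorem}[Informal Main Separation]
There is an absolute constant $c>0$ such that, for all $0<R\le W$, in the
limit $d\to\infty$,
\[
 \frac1{4^R\Lambda^{16R}-1}
 \;\le\;\text{query-dependent optimum}\;\le\;
 \frac1{4^R\Lambda^{cR/L}-1},
 \qquad L=10^{\log^*\min\{\Lambda,\,R\log\Lambda\}}.
\]
For the upper bound, the reader chooses all its addresses before it sees
any stored bit.
\end{informaltheorem}

At fixed $R$, the proved advantage over query-independent reading rises
from order $\log\Lambda$ to $\Lambda^{cR/L}$. This eventually exceeds every
power of $\log\Lambda$, and also $\Lambda^{1/\log\log\log\Lambda}$. The two
exponents in the theorem agree up to a constant whenever either $\Lambda$
or $R\log\Lambda$ is bounded. The lower bound follows from the converses in
\cite{bbk}; our contribution is the upper bound.

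The theorem answers two questions in \cite[Section~7]{bbk}. A strict
improvement over $1/(4^R-1)$ is possible exactly when $W>R$. Moreover,
taking the better of full reading and their two-batch protocol is not
optimal in general.

To see the difficulty, round the query to $k$ bits per coordinate, split it
into blocks of length $m$, and tabulate the inner products for every
possible query block. A table has about $2^{km}$ entries of $k$ bits each.
The budgets then force $km\lesssim\log\Lambda$ and $k/m\lesssim R$, so
$k\lesssim\sqrt{R\log\Lambda}$. The loss arises because each of the $k$
answer bits is addressed by all $k$ bits of each query coordinate.

We instead obtain the $k$ answer bits from nearly $k$ probes, each
addressed by only $O(1)$ bits per coordinate. A recursive
Chinese-remainder identity does this for every block length, and a lift to
number fields improves the count for short blocks
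(Section~\ref{sec:lookup}). The tables return inner products only modulo a
period. Section~\ref{sec:separation} removes the period without bias and
combines the result with full reading.

We do not remove the factor $L$ for one-bit cells, and we do not determine
the constant in the exponent. Theorem~\ref{thm:alphabet} removes $L$ for
very slowly growing cell alphabets. Our constants are not optimized. When
$\Lambda\to\infty$ and $R\log\Lambda\to0$, those of \cite{bbk} remain
better.

\subsection{AI Disclosure}

This manuscript, including its proofs, was produced by an AI system.

\section{Formal Model}

We use the model of \cite{bbk}. An encoder maps $x\in\Bdd$ to $w$ one-bit
cells. A reader receives $y\in\Bdd$ and probes at most $r$ cells. A decoder
sees $y$ and the returned bits and outputs $\widehat s$. All three share a
public seed, the encoder has private coins, and the reader and decoder
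share a query-time seed. The seeds are independent of the inputs, and
computation is free. The risk of a protocol is
\[
 \sup_{x,y\in\Bdd}\E\bigl[(\widehat s-x^\top y)^2\bigr].
\]

\begin{definition}[Access Classes]
A \emph{fully branching} reader chooses each address using $y$ and the
earlier returned bits. A \emph{query-independent} reader uses the returned
bits but not $y$. A \emph{one-batch} reader uses $y$ but not the returned
bits; this class is called $\mathrm{staged}(1)$ in \cite{bbk}. The
corresponding minimax risks are $\D_d^{\mathrm{ad}}(w,r)$,
$\D_d^{\mathrm{ind}}(w,r)$, and $\D_d^{\mathrm{one}}(w,r)$. For fully
branching readers and cells holding one of $q$ symbols, we write
$\D_d^{(q)}(w,r)$.
\end{definition}

For $0<R\le W$, put
\[
 \Dlo(W,R)=\liminf_{d\to\infty}d\,\D_d^{\mathrm{ad}}(\lfloor Wd\rfloor,\lfloor Rd\rfloor),
 \qquad
 \Dup(W,R)=\limsup_{d\to\infty}d\,\D_d^{\mathrm{one}}(\lfloor Wd\rfloor,\lfloor Rd\rfloor).
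\]
Since $\D_d^{\mathrm{ad}}\le\D_d^{\mathrm{one}}$, a lower bound on $\Dlo$
and an upper bound on $\Dup$ apply to both query-dependent classes.

\subsection{Notation}

Throughout, $\Lambda=W/R$ and $\gamma=R\log\Lambda$, where $\log$ is the
natural logarithm. We write $\log_2^{(j)}$ for the $j$-fold iterate of
$\log_2$, and $\log^*t$ for the least $j\ge0$ with $\log_2^{(j)}t\le1$. Put
\[
 L(t)=10^{\log^*t}.
\]
This function is nondecreasing, is $o(\log_2^{(j)}t)$ for every fixed $j$,
and satisfies $L(Ct)=O(L(t))$ for every fixed $C$. The letters $C,c$, with
or without subscripts, denote positive absolute constants.

Let $I_k=\Z\cap[-2^k,2^k]$ and $\mathbb T=\Real/\Z$. Maps defined on $I_k$
act on vectors coordinatewise. To round a number \emph{stochastically} to a
grid is to choose one of its two grid neighbors at random, preserving the
mean. Distinct roundings use independent coins.

\section{Related Work}

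The closest work is \cite{bbk}. Its Corollary~4.4 states that
\begin{equation}
 \lim_{d\to\infty}d\,\D_d^{\mathrm{ind}}(\lfloor Wd\rfloor,\lfloor Rd\rfloor)
 =\frac1{4^R-1},
 \label{eq:independent}
\end{equation}
with achievability due to Ordentlich and Polyanskiy \cite{op}. When $W=R$,
all access classes have this limit. The companion paper \cite{readkv}
proves separations for restricted input families. Ramkumar, Raviv, and Tamo
\cite{rrt} and Li and Wootters \cite{lw} study access and redundancy for
linear queries with quantized coefficients. Their cells hold real numbers,
so answer precision is not charged.

Block tabulation is the method of Arlazarov, Dinic, Kronrod, and Faradzhev
\cite{four}. Kedlaya and Umans \cite{ku} use repeated Chinese remaindering
in a data structure for polynomial evaluation. Chen \cite{chen} uses it in
a dimension reduction for inner-product problems, with a $2^{O(\log^*n)}$
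loss. We borrow the recursive pattern from these works. Our recursive step
works with real sources and noisy answers, and its cost does not depend on
the vector length. Our number-field step combines the codes of Lenstra
\cite{lenstra} and Guruswami \cite{guruswami} with the lift-and-multiply
idea of Chudnovsky and Chudnovsky \cite{chudnovsky}.

The statistical steps also have precedents. Modulo quantizers with decoder
side information appear in distributed mean estimation
\cite{davies,mayekar}. We remove their bias by the randomized telescoping
of McLeish \cite{mcleish} and Rhee and Glynn \cite{rg}. Hadar and Shayevitz
\cite{hs} estimate a correlation by selecting the largest Gaussian sample,
and a related selection drives the protocols of \cite{bbk}. Rescaling a
codeword to remove bias is used in \cite{drive}, and coding its residual is
standard successive refinement \cite{ec}.

\section{Modular Inner Products from Short Addresses}
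\label{sec:lookup}

In this section, we construct the tables for a single block. We first
reduce an inner product of precision $k$ to about $k/\log k$ inner products
of precision $O(\log k)$. We then iterate until the precision is constant
and tabulate the remaining problems.

\subsection{Precision Reduction}

The following definition records errors linearly, so that centered
rounding errors remain centered after decoding.

\begin{definition}[Reduction]
A \emph{$(k\to b)$-reduction with $P$ calls} consists of maps
$\varphi_1,\ldots,\varphi_P:I_k\to I_b$, real numbers
$\lambda_1,\ldots,\lambda_P$, a linear functional $\eta:\Real^P\to\Real$,
and a Borel map $\operatorname{Dec}:\mathbb T^P\to\mathbb T$. For every
$m\ge1$, $z\in\Real^m$, $Y\in I_k^m$, and $\varepsilon\in[-2^{-b},2^{-b}]^P$,
we require $|\eta(\varepsilon)|\le2^{-k}$ and
\[
 \operatorname{Dec}\Bigl(\bigl(\lambda_t\,z^\top\varphi_t(Y)+\varepsilon_t\bigr)_{t\le P}\Bigr)
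 =z^\top Y+\eta(\varepsilon)\pmod 1.
\]
\end{definition}

The identity is a $(k\to k)$-reduction with one call. Reductions compose:
applying a $(b\to b')$-reduction with $P'$ calls to each pair
$(\lambda_tz,\varphi_t(Y))$ gives a $(k\to b')$-reduction with $PP'$ calls.

To find many digits of $z^\top Y$, it suffices to know a few digits of
$2^{gi}z^\top Y$ modulo one for successive $i$. The next lemma writes all
these multiples as small integer combinations of one short list of calls.

\begin{lemma}[One Reduction Step]
\label{lem:step}
There is an integer $k_0\ge16$ such that every integer $k>k_0$ admits a
$(k\to b)$-reduction with $P$ calls, where
\[
 Pb\le10k,\qquad \log_2k\le b\le16\log_2(k/16).
\]
\end{lemma}

\begin{proof}
Put $g=\lceil2\log_2k\rceil$, $b=3g$, $n=\lceil2k/g\rceil$, and
$h=\lceil k/g\rceil$. For large $k$, the stated bounds on $b$ hold, and so
does
\begin{equation}
 1+n2^{g+1}\le2^{2g-2}.
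 \label{eq:guard}
\end{equation}
By the prime number theorem, for large $k$ there are distinct primes
$p_1,\ldots,p_n$ in $(2^g,2^{g+1})$. Their product $N$ exceeds $2^{2k}$.

For $v\in I_k$, let $u_j(v)\in\{0,\ldots,p_j-1\}$ be the residue of
$v(N/p_j)^{-1}$ modulo $p_j$. The Chinese remainder theorem gives
$v/N\equiv\sum_ju_j(v)/p_j\pmod1$. For $0\le i<h$, let $e_i=2^{gi}<2^k$,
and let $e_{ij}\in\{0,\ldots,p_j-1\}$ be its residue modulo $p_j$. Then
\[
 w_i(v)=\frac{e_iv}N-\sum_{j=1}^n\frac{e_{ij}u_j(v)}{p_j}
\]
is an integer of absolute value at most $1+n2^{g+1}$. Hence, all the maps
$u_j$ and $w_i$ take values in $I_b$. Applying this identity to each
coordinate of $Y$ and pairing with $Nz$ gives the exact relation
\begin{equation}
 e_i\,z^\top Y=\sum_{j=1}^ne_{ij}\cdot\frac N{p_j}z^\top u_j(Y)+Nz^\top w_i(Y).
 \label{eq:identity}
\end{equation}
The calls are the $n$ quantities $(N/p_j)z^\top u_j(Y)$ and the $h$
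quantities $Nz^\top w_i(Y)$. For large $k$,
\[
 Pb=3g(n+h)\le9k+6g\le10k.
\]

It remains to decode. The coefficients $e_{ij}$ in
Equation~\eqref{eq:identity} are integers. The noisy calls therefore
determine
\[
 \theta_i=e_i\,z^\top Y+\eta_i\pmod1,
\]
where $\eta_i$ is a fixed linear function of $\varepsilon$. By
Equation~\eqref{eq:guard}, $|\eta_i|\le2^{2g-2-b}=2^{-g-2}$.

We compute $\sigma_i=z^\top Y+\eta_i/e_i\pmod1$ by induction, starting from
$\sigma_0=\theta_0$. We have
\[
 \theta_i-e_i\sigma_{i-1}\equiv\eta_i-2^g\eta_{i-1}\pmod1.
\]
The right side has absolute value below $1/2$, so the decoder recovers it
as a real number. Dividing it by $e_i$ and adding it to $\sigma_{i-1}$
gives $\sigma_i$. The output is $\sigma_{h-1}$. Its error
$\eta_{h-1}/e_{h-1}$ is linear in $\varepsilon$ and has absolute value at
most $2^{-gh}\le2^{-k}$.
\end{proof}

Apply the lemma repeatedly while the precision exceeds $k_0$. By induction,
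$j$ steps give a $(k\to b)$-reduction with $P$ calls such that
\begin{equation}
 Pb\le10^jk,\qquad b\le16\log_2^{(j)}k.
 \label{eq:iterated}
\end{equation}
Since $k_0\ge16$, the process stops after at most $\log^*k$ steps. At that
point, $b\le k_0$ and $Pb\le kL(k)$.

\subsection{Lookup Schemes}

\begin{definition}[Lookup Scheme]
A \emph{$(k,m)$-lookup scheme with $H$ tables of size $S$} has a randomized
encoder that maps $z\in\Real^m$ to $H$ tables of at most $S$ cells each.
Given $Y\in I_k^m$, the reader probes one cell per table, at addresses
determined by $Y$. The decoder returns $z^\top Y+\eta\pmod1$, where the
real random variable $\eta$ satisfies $\E\eta=0$ and $|\eta|\le2^{-k}$.
\end{definition}

Every $(k\to b)$-reduction gives a lookup scheme. For each call $t$ and
each $v\in I_b^m$, round $\lambda_tz^\top v$ stochastically to $2^{-b}\Z$
and store the result modulo one in $b$ bits. The reader fetches the entries
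indexed by $v=\varphi_t(Y)$. The final error is centered because it is
linear in the rounding errors. This uses $Pb$ one-bit tables of size
$|I_b|^m\le8^{bm}$. With $K=8^{k_0}$, the iterated reduction therefore
gives, for all $k,m\ge1$,
\begin{equation}
 \text{a $(k,m)$-lookup scheme with at most $kL(k)$ one-bit tables of size $K^m$.}
 \label{eq:basic-lookup}
\end{equation}

When $k>m$, a lift to a number field first reduces the precision to
$O(\log(m+1))$, at a constant-factor cost. Appendix~\ref{app:field} gives
this step. We need it for uniformity when $R$ is very large compared with
$\Lambda$.

\begin{theorem}[Short-Address Lookup]
\label{thm:lookup}
There is a constant $C_1\ge1$ such that, for all integers $k,m\ge1$, there
is a $(k,m)$-lookup scheme with at most $C_1kL(\min\{k,m\})$ one-bit tables
of size $K^m$.
\end{theorem}

\section{Query-Dependent Access and Separation}
\label{sec:separation}

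We now turn the tables into estimation protocols. An estimate will be a sum
over order $d$ blocks. A fixed bias per block, however small, would make
the normalized risk diverge. We therefore construct exactly unbiased
protocols whose budgets hold with high probability, and impose the hard
budgets at the end.

\begin{definition}[Attainable Triple]
\label{def:attainable}
A triple $(W,R,V)$ is \emph{attainable} if, for all large $d$, there is a
one-batch protocol with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Its numbers of stored cells and probes are finite functions of the
public seed. With probability $1-o(1/d)$, they are at most $Wd$ and $Rd$,
respectively.
\item $\E\widehat s=x^\top y$ for all $x,y\in\Bdd$.
\item $\limsup_{d\to\infty}d\sup_{x,y\in\Bdd}\Var(\widehat s)\le V$.
\end{enumerate}
\end{definition}

\subsection{Unbiased Unwrapping}

Fix a period $\Delta>0$. For $j\ge0$, let $\langle t\rangle_j$ be the
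representative of $t$ modulo $2^j\Delta$ in
$[-2^{j-1}\Delta,2^{j-1}\Delta)$. A \emph{level} is a random integer
$J\ge0$ with $\Prb\{J\ge j\}=2^{-j}$. Define
\[
 \Psi_J(t)=\langle t\rangle_0+\sum_{j=1}^J2^j\bigl(\langle t\rangle_j-\langle t\rangle_{j-1}\bigr).
\]
This quantity can be computed from $J$ and $t$ modulo $2^J\Delta$.

\begin{lemma}[Unbiased Unwrapping]
\label{lem:unwrap}
Let $J_1,\ldots,J_n$ be independent levels. Let
$(t_\beta,\mu_\beta)_{\beta\le n}$ be independent of the levels and have
finite fourth moments. Put
\begin{equation}
 T=\sum_{\beta=1}^n\bigl\{\mu_\beta+\Psi_{J_\beta}(t_\beta-\mu_\beta)\bigr\}.
 \label{eq:T}
\end{equation}
Then $\E T=\E\sum_\beta t_\beta$ and
\[
 \Var T\le\Var\Bigl(\sum_\beta t_\beta\Bigr)
 +\frac{400}{\Delta^2}\sum_\beta\E(t_\beta-\mu_\beta)^4.
\]
\end{lemma}

\begin{proof}
Fix $t$ and put $\delta_j=\langle t\rangle_j-\langle t\rangle_{j-1}$. This
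number belongs to $\{0,\pm2^{j-1}\Delta\}$ and vanishes if
$|t|<2^{j-2}\Delta$. Hence, $|\delta_j|\le8\cdot2^{-j}t^2/\Delta$. The
variable $2^j\delta_j\mathbf1\{J\ge j\}$ has mean $\delta_j$ and standard
deviation at most $2^{j/2}|\delta_j|$. Only finitely many $\delta_j$ are
nonzero, and the means telescope to $\E\Psi_J(t)=t$. The standard deviation
of $\Psi_J(t)$ is at most
$8\Delta^{-1}t^2\sum_{j\ge1}2^{-j/2}\le20t^2/\Delta$. Now condition on all
the pairs $(t_\beta,\mu_\beta)$ and apply the law of total variance.
\end{proof}

A level has mean one and a finite exponential moment. Chernoff's bound
therefore gives
\begin{equation}
 \Prb\Bigl\{\sum_{\beta\le n}J_\beta>3n/2\Bigr\}\le e^{-cn}.
 \label{eq:levels}
\end{equation}

The centers $\mu_\beta$ come from a \emph{pilot record} of $o(d)$ bits,
which is always read in full. Using independent randomness, it supplies an
estimate $\widetilde s(x,y)$ with
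\begin{equation}
 \sup_{x,y\in\Bdd}\E\bigl(\widetilde s(x,y)-x^\top y\bigr)^4\longrightarrow0.
 \label{eq:pilot}
\end{equation}
Appendix~\ref{app:pilot} constructs it. Only the decoder uses the pilot, so
no second batch is needed.

\subsection{Explicit One-Batch Protocols}

The first protocol applies a lookup scheme to each block. It needs bounded
query coordinates, which we obtain from Kashin's representation
\cite{kashin,lv}. There are an absolute constant $\kappa\ge1$ and, for
every $d$, a matrix $U\in\Real^{2d\times d}$ with orthonormal columns such
that every $v\in\Bdd$ can be written as
\begin{equation}
 v=\kappa d^{-1/2}U^\top a,\qquad a\in[-1,1]^{2d}.
 \label{eq:kashin}
\end{equation}
We always take the representation $a$ of least Euclidean norm.

\begin{mdframed}[style=shade]
\begin{protocol}[Modular Lookup Protocol]
\label{prot:lookup}
Fix $k\ge3$, $m\ge1$, and a $(k,m)$-lookup scheme. Put
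$n=\lceil2d/m\rceil$ and $\Delta=2^{k/2}\sqrt m$. The public seed contains
a Haar orthogonal matrix $O$, a uniformly random partition of
$\{1,\ldots,nm\}$ into $n$ labeled blocks of size $m$, and levels
$J_1,\ldots,J_n$, all independent. Vectors in $\Real^{2d}$ are padded with
zeros to length $nm$. A subscript $\beta$ on a vector denotes its
restriction to block $\beta$.
\begin{enumerate}[leftmargin=*]
\item \textbf{Encoder: Tables.} Store the pilot and set $z=\sqrt d\,UOx$.
For each $\beta$ and $0\le j\le J_\beta$, store the lookup tables for
$z_\beta/(2^{k+j}\Delta)$, using fresh coins.
\item \textbf{Reader: Single Batch.} Let $a$ represent $Oy$ as in
Equation~\eqref{eq:kashin}. Round each $2^ka_i$ stochastically to an
integer $Y_i\in I_k$. Read the pilot, and look up $Y_\beta$ in each of the
$J_\beta+1$ sets of tables for block $\beta$.
\item \textbf{Decoder: Residues.} Put $s_\beta=2^{-k}z_\beta^\top Y_\beta$.
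After scaling, lookup $j$ gives
\[
 s_\beta+2^j\Delta\eta_{\beta,j}\pmod{2^j\Delta},
\]
where $\eta_{\beta,j}$ is its error. Define
$t_\beta=s_\beta+\Delta\eta_{\beta,0}$, so lookup $0$ gives $t_\beta$
modulo $\Delta$. For $j=1,\ldots,J_\beta$, extend the known residue of
$t_\beta$ from modulus $2^{j-1}\Delta$ to modulus $2^j\Delta$ by choosing
the candidate nearer to lookup $j$.
\item \textbf{Decoder: Output.} Set $\mu_\beta=d\,\widetilde s(x,y)/(\kappa n)$,
form $T$ by Equation~\eqref{eq:T}, and return $\widehat s=\kappa T/d$.
\end{enumerate}
\end{protocol}
\end{mdframed}

A block sum fluctuates on the scale $\sqrt m$ around its center. Its lookup
error has variance at most $\Delta^24^{-k}$, and unwrapping adds
$O(m^2/\Delta^2)$. Our choice of $\Delta$ makes both terms $O(m2^{-k})$.
Appendix~\ref{app:lookup-risk} proves the resulting bound.

\begin{proposition}[Risk of Modular Lookup]
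\label{prop:lookup-risk}
If the lookup scheme has $H$ tables of size $S$, then
Protocol~\ref{prot:lookup} attains the triple $(6SH/m,\ 6H/m,\ C_22^{-k})$.
The same holds over any cell alphabet, with budgets counted in cells.
\end{proposition}

For bounded $\gamma$, we use Gaussian selection instead. The next protocol
has the same order of risk as those of \cite{bbk}. It is also exactly
unbiased and needs only one batch.

\begin{mdframed}[style=shade]
\begin{protocol}[Gaussian Maximum Protocol]
\label{prot:max}
Fix $R>0$ and an integer $M\ge2$. Put $n=\lfloor Rd/2\rfloor$ and
$\Delta=1$. The public seed contains independent levels $J_\beta$ and
vectors $G_{\beta,i}\sim N(0,I_d)$ for $\beta\le n$ and $i\le M$.
\begin{enumerate}[leftmargin=*]
\item \textbf{Encoder: Tables.} Store the pilot. Round each
$G_{\beta,i}^\top x$ stochastically to an integer, and store it modulo
$2^{J_\beta}$ in $J_\beta$ bits.
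\item \textbf{Reader: Single Batch.} Let $v=y/\|y\|_2$, or a fixed unit
vector if $y=0$. Read the pilot. For each $\beta$, read the entry attaining
$B_\beta=\max_iG_{\beta,i}^\top v$, and let $t_\beta$ denote the rounded
integer behind that entry.
\item \textbf{Decoder: Output.} Set $\mu_\beta=\widetilde s(x,v)B_\beta$,
form $T$ by Equation~\eqref{eq:T}, and return
$\widehat s=\|y\|_2\,T/(n\,\E B_1)$.
\end{enumerate}
\end{protocol}
\end{mdframed}

\begin{proposition}[Risk of Gaussian Selection]
\label{prop:max-risk}
Protocol~\ref{prot:max} attains the triple $(MR,\ R,\ C_3/(R\log M))$.
\end{proposition}

The proof is in Appendix~\ref{app:max-risk}. Between them, the two
protocols cover every read rate once $\Lambda$ is large.

\begin{proposition}[Large Write-to-Read Ratios]
\label{prop:large}
There is a constant $c_0>0$ such that, for every $R>0$ and $\Lambda\ge K$,
some attainable triple $(\Lambda R,R,V)$ satisfies
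\[
 \log(1+1/V)\ge\frac{c_0\gamma}{L(\min\{\Lambda,\gamma\})}.
\]
\end{proposition}

\begin{proof}
Write $L=L(\min\{\Lambda,\gamma\})$ and $c_1=1/(12C_1\log K)\le1$. Choose
\[
 m=\Bigl\lfloor\frac{\log\Lambda}{\log K}\Bigr\rfloor\ge\frac{\log\Lambda}{2\log K},
 \qquad
 k=\Bigl\lfloor\frac{c_1\gamma}L\Bigr\rfloor.
\]
We have $\gamma/L\ge\gamma/L(\gamma)\to\infty$ as $\gamma\to\infty$. Hence,
there is an absolute $\gamma_0$ such that $\gamma\ge\gamma_0$ implies
$k\ge3$ and $k\log2-\log C_2\ge c_1\gamma/(2L)$.

Suppose $\gamma\ge\gamma_0$. Since $\min\{k,m\}\le\min\{\gamma,\Lambda\}$,
Theorem~\ref{thm:lookup} supplies $H\le C_1kL\le C_1c_1\gamma$ tables of
size $K^m\le\Lambda$. Thus,
\[
 \frac{6H}m\le\frac{12C_1c_1\gamma\log K}{\log\Lambda}=R.
\]
Proposition~\ref{prop:lookup-risk} gives $V=C_22^{-k}$, so
$\log(1/V)\ge c_1\gamma/(2L)$.

If $\gamma<\gamma_0$, apply Proposition~\ref{prop:max-risk} with
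$M=\lfloor\Lambda\rfloor\ge\sqrt\Lambda$. Then $1/V\ge\gamma/(2C_3)$. By
concavity, $\log(1+\gamma/(2C_3))$ is at least a positive constant times
$\gamma$ on $[0,\gamma_0]$.
\end{proof}

\subsection{Separation at All Rates}

To use a small surplus, we spend most of the read budget on a fully read
codeword and apply an unbiased protocol to the residual. The next lemma,
proved in Appendix~\ref{app:residual}, shows that the two contributions add
on the scale $\log(1+1/\text{risk})$. It also enforces the hard budgets.

\begin{lemma}[Residual Composition]
\label{lem:residual}
Let $(W_2,R_2,V)$ be attainable, with $V>0$, $R_2<R$, and
$W_2-R_2\le W-R$. Then
\[
 \Dup(W,R)\le\frac1{4^{R-R_2}(1+1/V)-1}.
\]
\end{lemma}

Full reading at rate $R_2$ would contribute $R_2\log4$ on this scale.
Proposition~\ref{prop:large} contributes at least twice as much once its
write-to-read ratio exceeds an absolute constant. We can always reach that
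ratio by concentrating the surplus on a small part of the read budget.

\begin{theorem}[Nearly Tight Minimax Separation]
\label{thm:main}
There is an absolute constant $c>0$ such that, for all $0<R\le W$,
\begin{equation}
 \frac1{4^R\Lambda^{16R}-1}
 \le\Dlo(W,R)\le\Dup(W,R)\le
 \frac1{4^R\Lambda^{cR/L}-1},
 \label{eq:main}
\end{equation}
where $\Lambda=W/R$ and $L=10^{\log^*\min\{\Lambda,\,R\log\Lambda\}}$.
\end{theorem}

\begin{proof}
For $W=R$, every reader may read the whole record, and the claim is
Equation~\eqref{eq:independent}. Let $W>R$. The lower bound is
Proposition~\ref{prop:converse} below.

For the upper bound, fix an absolute $\Lambda_0\ge K$ such that
$c_0\log t/L(t)\ge2\log4$ for all $t\ge\Lambda_0$. Suppose that
\[
 0<R_2<R,\qquad \Lambda_2\ge\Lambda_0,\qquad (\Lambda_2-1)R_2\le W-R,
\]
and put
\[
 A=\frac{c_0R_2\log\Lambda_2}{2L(\min\{\Lambda_2,R_2\log\Lambda_2\})}.
\]
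The choice of $\Lambda_0$ ensures $A\ge R_2\log4$.
Proposition~\ref{prop:large} gives an attainable triple
$(\Lambda_2R_2,R_2,V)$ with $1+1/V\ge e^{2A}\ge4^{R_2}e^A$. By
Lemma~\ref{lem:residual},
\[
 \Dup(W,R)\le\frac1{4^Re^A-1}.
\]
If $\Lambda\ge\Lambda_0$, take $\Lambda_2=\Lambda$ and $R_2=R/2$. Then
$A\ge c_0\gamma/(4L)$. If $1<\Lambda<\Lambda_0$, take $\Lambda_2=\Lambda_0$
and $R_2=R(\Lambda-1)/(\Lambda_0-1)$. Since $\Lambda-1\ge\log\Lambda$, we
obtain $A\ge R_2\log4\ge\gamma/\Lambda_0$. In both cases, $A\ge c\gamma/L$
with $c=\min\{c_0/4,1/\Lambda_0\}$. Finally, $e^\gamma=\Lambda^R$.
\end{proof}

\begin{corollary}[Threshold and Size of the Separation]
Fix $R>0$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Query-dependent reading strictly improves on $1/(4^R-1)$ if and only
if $W>R$. As $W\downarrow R$, both $\Dlo(W,R)$ and $\Dup(W,R)$ equal
$1/(4^R-1)-\Theta(W-R)$, with constants depending on $R$.
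\item For every $W\ge R$, the query-independent optimum is at least
$\Lambda^{cR/L(\Lambda)}\,\Dup(W,R)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bound in Equation~\eqref{eq:main} is below $1/(4^R-1)$ whenever
$\Lambda>1$, and both bounds equal this value at $\Lambda=1$. As
$W\downarrow R$, we eventually have $L=1$, and $\gamma\sim W-R$. Expanding
both bounds to first order in $\gamma$ proves (a). Part (b) follows from
$4^Rt-1\ge t(4^R-1)$ for $t\ge1$.
\end{proof}

The refined two-batch protocol of \cite{bbk} has limiting risk asymptotic
to $\pi/(4R\log\Lambda)$ by their Theorem~B.5. Therefore, at every fixed
$R$ and all sufficiently large $W$, neither that protocol nor full reading
is optimal.

\section{Lower Bounds and Larger Alphabets}

We use two converses from \cite{bbk}. For $0<R<W$, let
$\ell=W\,\mathrm h(R/W)+R\log2$, where $\mathrm h$ is binary entropy in
nats. Their Corollary~6.3 states that
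\begin{equation}
 \Dlo(W,R)\ge\max\Bigl\{\frac1{4^W-1},\ e^{-2\ell},\ \bigl[(2\ell)^{-1/2}-1\bigr]_+^2\Bigr\}.
 \label{eq:known-converse}
\end{equation}
Their Proposition~C.2 states that
\begin{equation}
 d\,\D_d^{(q)}(w,r)\ge(1-o(1))\Bigl\{\binom wrq^r\Bigr\}^{-2/d},
 \label{eq:known-q}
\end{equation}
where the $o(1)$ term depends only on $d$. We first put
Equation~\eqref{eq:known-converse} in the form used above.

\begin{proposition}[Uniform Form of the Known Converse]
\label{prop:converse}
For $0<R<W$, we have $\Dlo(W,R)\ge1/(4^R\Lambda^{16R}-1)$.
\end{proposition}

\begin{proof}
If $\Lambda\le2e$, then $\Lambda-1\le\Lambda\log\Lambda\le2e\log\Lambda$.
Hence, $4^W\le4^R\Lambda^{8R}$, and the first term in
Equation~\eqref{eq:known-converse} suffices.

If $\Lambda>2e$, then $\ell\le R\log(2e\Lambda)\le2\gamma$. It is enough to
show $\Dlo\ge1/(e^{8\ell}-1)$. For $\ell\le1/8$, the third term is at least
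$1/(8\ell)\ge1/(e^{8\ell}-1)$. For $\ell>1/8$, we have $e^{6\ell}>2$, so
$e^{8\ell}-1\ge e^{2\ell}$ and the second term suffices.
\end{proof}

The factor $L$ comes from continuing the recursion until the answers have
constant length. With slightly larger cells, we can stop after a bounded
number of steps. The risk then decays as a power of the write rate.

\begin{theorem}[Polynomial Decay for Slowly Growing Alphabets]
\label{thm:alphabet}
Fix $R>0$ and an integer $j\ge1$. Let the alphabet size $q=q(W)$ satisfy
$q\ge\log_2^{(j)}W$ and $\log q=o(\log W)$. Write
$D_d=d\,\D_d^{(q)}(\lfloor Wd\rfloor,\lfloor Rd\rfloor)$. For all
sufficiently large $W$,
\[
 W^{-2R-o(1)}\le\liminf_{d\to\infty}D_d\le\limsup_{d\to\infty}D_d
 \le W^{-R/(1200\cdot10^j)},
\]
where $o(1)\to0$ as $W\to\infty$.
\end{theorem}

\begin{proof}
Equation~\eqref{eq:known-q} and $\binom wr\le(ew/r)^r$ give the lower bound
$(e\Lambda q)^{-2R}=W^{-2R-o(1)}$.

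For the upper bound, take $k=\lfloor R\log_8\Lambda/(384\cdot10^j)\rfloor$.
The precision produced by Lemma~\ref{lem:step} tends to infinity with its
input, so for large $W$ we may apply the lemma exactly $j$ times. By
Equation~\eqref{eq:iterated}, the result has $Pb\le10^jk$ and
\[
 b\le16\log_2^{(j)}k=(16+o(1))\log_2^{(j+1)}W\le32\log_2q.
\]
Each $b$-bit entry thus fits in $32$ cells. Put
$m=\lfloor\log_8\Lambda/b\rfloor$, which is at least $\log_8\Lambda/(2b)$
for large $W$. Tabulating the calls gives $H=32P$ tables of size
$8^{bm}\le\Lambda$, and $6H/m\le384Pb/\log_8\Lambda\le R$.

By Proposition~\ref{prop:lookup-risk}, the triple $(W,R,C_22^{-k})$ is
attainable. When the public seed violates a budget, read nothing and return
zero. This adds $o(1/d)$ to the MSE. Finally,
$C_22^{-k}\le2C_2\Lambda^{-R/(1152\cdot10^j)}$, which is below the stated
bound for large $W$.
\end{proof}

\section{Discussion and Open Problems}

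Theorem~\ref{thm:main} measures the benefit of surplus storage on the scale
$\log(1+1/\text{risk})$. Query-independent reading gives $R\log4$.
Query-dependent reading adds $R\log\Lambda$, up to a constant and the
factor $L$. To this accuracy, branching on returned bits gives no further
benefit.

The main remaining question is whether $L$ can be replaced by a constant
for one-bit cells. It would suffice to reduce the number of tables in
Theorem~\ref{thm:lookup} to $O(k)$. By Theorem~\ref{thm:alphabet}, a proof
that polynomial decay is impossible at a fixed read rate would have to
distinguish binary cells from cells with $\log_2^{(j)}W$ symbols, for every
fixed $j$.

The exact risk at a given pair $R<W$ also remains unknown. In particular,
we neither prove nor refute Conjecture~7.1 of \cite{bbk}, which predicts
the constant $\pi/4$ when $\Lambda\to\infty$ and $R\log\Lambda\to0$.

\appendix

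\section{Lookup Schemes for Short Blocks}
\label{app:field}

We use two known results.
\begin{enumerate}[leftmargin=*]
\item There are a prime $p$ and a constant $\delta\ge1$ such that, for
every power of two $n$, some totally real number field $F$ of degree $n$
has $|\operatorname{disc}F|\le\delta^n$ and has $p$ completely split. This
follows from the Golod--Shafarevich theorem \cite{gs}. Explicitly,
\cite[Section~2]{remarks} verifies that the maximal pro-$2$ extension of
$\mathbb Q$ unramified outside $\{3,5,7,11,13,17\}$ and completely split at
$101$ and $\infty$ is infinite, and that its finite subfields have bounded
root discriminant. Every degree $2^i$ occurs because a finite $2$-group has
subgroups of every index dividing its order.
\item The covering radius of a full-rank lattice in $\Real^n$, multiplied
by the length of a shortest nonzero dual vector, is at most $n/2$
\cite{banaszczyk}.
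\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:lookup}]
Equation~\eqref{eq:basic-lookup} covers $k\le m$, so assume $k>m$. Put
$h=\lceil\log_2(m+1)\rceil\le m$, and let $n$ be the least power of two
with $nh\ge3k$. Then $nh\le6k$. Let $F$ be as above, with ring of integers
$\mathcal O$, and put $N=p^{hn}\ge2^{3k}\ge m4^k$.

We first reduce to exact arithmetic. The encoder rounds each $z_i$
stochastically to $X_i/N$ with $X_i\in\Z$. The error $\eta=(X/N-z)^\top Y$
is centered and satisfies $|\eta|\le m2^k/N\le2^{-k}$. It therefore
suffices to recover $X^\top Y$ modulo $N$ exactly.

Next, we lift residues to short algebraic integers. Let $\mathfrak p$ be a
prime ideal above $p$, and put $\mathfrak a=\mathfrak p^{hn}$. Complete
splitting gives $\mathcal O/\mathfrak a\cong\Z/N\Z$. Embed $F$ in $\Real^n$
by its real embeddings. The dual of the lattice $\mathfrak a$ is
$(\mathfrak a\mathfrak d)^{-1}$, where $\mathfrak d$ is the different. A
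nonzero dual vector has absolute field norm at least $1/(N\delta^n)$. By
the arithmetic--geometric mean inequality, its length is at least
$\sqrt n/(\delta p^h)$. The covering radius of $\mathfrak a$ is thus at
most $\sqrt n\,\delta p^h$. For each residue $u$ modulo $N$, fix a
representative $[u]\in\mathcal O$ with
$\|[u]\|_2\le\sqrt n\,\delta p^h$.

The element
\[
 \sigma=\sum_{i=1}^m[X_i][Y_i]\in\mathcal O
\]
reduces to $X^\top Y$ modulo $\mathfrak a$. Multiplication is
coordinatewise in the embedding, so Cauchy--Schwarz gives
$\|\sigma\|_1\le mn\delta^2p^{2h}$. Let $Q$ be the least power of $p$
exceeding $2m\delta^2p^{2h}$. Every nonzero element of $Q\mathcal O$ has
absolute field norm at least $Q^n$, and hence $\ell_1$ norm at least $nQ$.
The residue of $\sigma$ modulo $Q\mathcal O$, together with the bound on
$\|\sigma\|_1$, therefore determines $\sigma$.

Finally, complete splitting gives a ring isomorphism
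$(\pi_1,\ldots,\pi_n):\mathcal O/Q\mathcal O\to(\Z/Q\Z)^n$. Represent its
values by integers in $[0,Q)$. We need the $n$ residues
\[
 \pi_j(\sigma)=\sum_{i=1}^m\pi_j([X_i])\,\pi_j([Y_i])\pmod Q.
\]
Put $k'=\lceil\log_2Q\rceil+2\le Ch$. For each $j$, apply the
$(k',m)$-scheme of Equation~\eqref{eq:basic-lookup} to the source
$(\pi_j([X_i])/Q)_i$ and the query $(\pi_j([Y_i]))_i$. It returns
$\pi_j(\sigma)/Q$ modulo one with error at most $1/(4Q)$, so rounding
recovers $\pi_j(\sigma)$ with certainty. All addresses depend only on $Y$.
The tables have size $K^m$, and their number is at most
$nk'L(k')\le6Ck\,L(Cm)\le C_1kL(m)$.
\end{proof}

\section{Analysis of the One-Batch Protocols}

\subsection{Pilot Record}
\label{app:pilot}

Take $n_0=\lceil\sqrt d\rceil$ public standard Gaussian vectors $g_i$. Let
$A_i$ be $g_i^\top x$ clipped to $[-d,d]$ and rounded to the nearest
multiple of $1/d$. Storing these numbers takes $O(\sqrt d\log d)$ bits. Let
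$\widetilde s(x,y)$ be the average of $A_i\,g_i^\top y$, clipped to
$[-1,1]$.

The average of $(g_i^\top x)(g_i^\top y)$ has mean $x^\top y$ and variance
at most $2/n_0$. Replacing $g_i^\top x$ by $A_i$ changes it in $L_2$ by at
most $\|A_1-g_1^\top x\|_{L_4}\|g_1^\top y\|_{L_4}$, which tends to zero
uniformly in the inputs. The final clipping cannot increase the error and
bounds it by two. This proves Equation~\eqref{eq:pilot}.

\subsection{Modular Lookup}
\label{app:lookup-risk}

\begin{proof}[Proof of Proposition~\ref{prop:lookup-risk}]
Apart from the pilot, the protocol reads $H\sum_\beta(J_\beta+1)$ cells and
stores at most $S$ times as many. By Equation~\eqref{eq:levels}, this read
count is at most $5nH/2=(5+o(1))dH/m$, except with exponentially small
probability. The budgets follow.

Step 3 always recovers $t_\beta$ modulo $2^{J_\beta}\Delta$. Indeed, the
two candidates at stage $j\ge1$ are $2^{j-1}\Delta$ apart on the circle.
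Lookup $j$ differs from the correct one by at most
$(2^j+1)\Delta2^{-k}<2^{j-2}\Delta$, since $k\ge3$. The pairs
$(t_\beta,\mu_\beta)$ are independent of the levels, so
Lemma~\ref{lem:unwrap} applies.

Put $\varepsilon=2^{-k}Y-a$. Equation~\eqref{eq:kashin} gives
$z^\top a=d\,x^\top y/\kappa$, and hence
\[
 \sum_\beta t_\beta=\frac d\kappa\,x^\top y+z^\top\varepsilon+\Delta\sum_\beta\eta_{\beta,0}.
\]
Given $O$, the $\varepsilon_i$ are independent, centered, and bounded by
$2^{-k}$. Given $O$, the partition, and $Y$, the same holds for the
$\eta_{\beta,0}$. Thus, $\widehat s$ is unbiased. Since $\|z\|_2^2\le d$,
\[
 \Var\Bigl(\sum_\beta t_\beta\Bigr)\le4^{-k}d+n\Delta^24^{-k}\le(d+nm)2^{-k}.
\]

It remains to bound the fourth moment of
\[
 t_\beta-\mu_\beta
 =\Bigl(z_\beta^\top a_\beta-\frac{z^\top a}n\Bigr)
 +z_\beta^\top\varepsilon_\beta+\Delta\eta_{\beta,0}
 +\frac d{\kappa n}\bigl(x^\top y-\widetilde s(x,y)\bigr).
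\]
The rows of $U$ have norm at most one, and $Ox$ is uniform on a sphere of
radius at most one. Hence, $\E z_i^4\le3d/(d+2)\le3$.

Given $O$, the first term is a centered sum of $m$ values sampled without
replacement from $(z_ia_i)_{i\le nm}$. Sampling with replacement can only
increase the expectation of a convex function of the sum
\cite[Theorem~4]{hoeffding}. For independent copies $\xi_i$ of a variable
$\xi$,
\[
 \E\Bigl(\sum_{i\le m}(\xi_i-\E\xi)\Bigr)^4\le3m^2\,\E(\xi-\E\xi)^4\le48m^2\,\E\xi^4.
\]
Averaging over $O$ and using $|a_i|\le1$ bounds the fourth moment of the
first term by $144m^2$. The second term has fourth moment at most
$3\E\|z_\beta\|_2^4\le9m^2$. The third is at most $\sqrt m$ in absolute
value. The fourth tends to zero in $L_4$ by Equation~\eqref{eq:pilot},
because $d/(\kappa n)\le m$ and $m$ is fixed.

Consequently, $\E(t_\beta-\mu_\beta)^4\le7^4m^2$ for all large $d$,
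uniformly in $x,y$. Lemma~\ref{lem:unwrap} now gives
\[
 \Var T\le(d+nm)2^{-k}+400\cdot7^4\,nm\,2^{-k}.
\]
Since $nm/d\to2$ and $\widehat s=\kappa T/d$, the normalized variance is
asymptotically at most $C_22^{-k}$. The argument does not use the size of
the cell alphabet.
\end{proof}

\subsection{Gaussian Selection}
\label{app:max-risk}

\begin{proof}[Proof of Proposition~\ref{prop:max-risk}]
Apart from the pilot, the protocol reads $\sum_\beta J_\beta$ bits and
stores $M$ times as many. By Equation~\eqref{eq:levels}, this sum is at
most $3Rd/4$, except with exponentially small probability.

The maximum of $M\ge2$ independent standard normals satisfies
$\E B_1\ge c\sqrt{\log M}$. It also satisfies $\Var B_1\le1$, by the
Gaussian Poincar\'e inequality. Put $\rho=x^\top v$. The selection depends
only on the components of the Gaussian vectors along $v$. Therefore,
\[
 t_\beta=\rho B_\beta+\zeta_\beta+\varepsilon_\beta,
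\]
where $\zeta_\beta\sim N(0,\|x\|_2^2-\rho^2)$ is independent of $B_\beta$,
and the rounding error $\varepsilon_\beta$ is conditionally centered and
bounded by one. The $t_\beta$ are independent, with mean $\rho\,\E B_1$ and
variance at most two.

The pilot is independent of $B_\beta$, and $M$ is fixed. By
Equation~\eqref{eq:pilot},
\[
 \|t_\beta-\mu_\beta\|_{L_4}
 \le\|\rho-\widetilde s(x,v)\|_{L_4}\|B_\beta\|_{L_4}+3^{1/4}+1\le3
\]
for all large $d$, uniformly in the inputs. Lemma~\ref{lem:unwrap} gives
$\E T=n\rho\,\E B_1$ and $\Var T\le Cn$. Thus, $\widehat s$ is unbiased and
has variance at most $C/[n(\E B_1)^2]$. The claim follows from
$n/d\to R/2$.
\end{proof}

\subsection{Residual Composition}
\label{app:residual}

\begin{proof}[Proof of Lemma~\ref{lem:residual}]
Fix $0<R_1<R_1'<R-R_2$, and put
\[
 \tau=\sqrt{1-4^{-R_1}},\qquad V_1=\tau^{-2}-1=\frac1{4^{R_1}-1}.
\]
Write $x=\nu u$ with $\nu=\|x\|_2$ and $u$ a unit vector. The public seed
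contains $2^{\lfloor R_1'd\rfloor}$ independent uniform unit vectors. The
projection of each onto $u$ has density proportional to
$(1-t^2)^{(d-3)/2}$, so it is at least $\tau$ with probability
$2^{-R_1d-o(d)}$. Except with probability $o(1/d)$, some codeword therefore
has projection at least $\tau$. For now, condition on this event.

Let $\omega$ be the first such codeword, and let $t=\omega^\top u$. Then
\[
 x^*=\frac\nu t\,\omega=x+\nu\sqrt{t^{-2}-1}\;\xi,
\]
where, given $t$, the vector $\xi$ is uniform on the unit sphere orthogonal
to $u$. It follows that
\[
 \E\bigl((x^*-x)^\top y\bigr)^2\le\frac{V_1}{d-1},
 \qquad
 \|x-\tau^2x^*\|_2^2\le(1-\tau^2)^2+\tau^4V_1=4^{-R_1}.
\]
The encoder stores the index of $\omega$ and the scale $\nu/t\in[0,1/\tau]$
to accuracy $1/d$. These $R_1'd+O(\log d)$ bits are read in full. They
determine a vector $\widehat x$ with $\|\widehat x-x^*\|_2\le1/d$.

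Put $\sigma_d=2^{-R_1}+1/d$. The rescaled residual
$x'=(x-\tau^2\widehat x)/\sigma_d$ lies in $\Bdd$ and is known to the
encoder. Run the given protocol on $(x',y)$ with fresh randomness, and call
its output $\widehat s{}'$. We obtain two estimates,
\[
 \widehat s_1=\widehat x^\top y,
 \qquad
 \widehat s_2=\tau^2\widehat x^\top y+\sigma_d\,\widehat s{}'.
\]
Uniformly in the inputs, their MSEs are at most $(V_1+o(1))/d$ and
$(V_2+o(1))/d$, where $V_2=4^{-R_1}V$. Given $\widehat x$, the first
estimate is fixed and the second is unbiased. Their errors are therefore
orthogonal in $L_2$. The convex combination with weights proportional to
$1/V_1$ and $1/V_2$ has normalized MSE at most
\[
 \frac1{1/V_1+1/V_2}+o(1)=\frac1{4^{R_1}(1+1/V)-1}+o(1).
\]

We now enforce the budgets. One additional bit flags a failed codeword
search, in which case the decoder returns zero. If the public seed puts the
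second protocol over budget, its record is neither written nor read, and
the decoder again returns zero. These events have probability $o(1/d)$ and
cause squared error at most one. The protocol always stores at most
$(R_1'+W_2+o(1))d$ bits and reads at most $(R_1'+R_2+o(1))d$ bits. Since
$R_1'+W_2<W$ and $R_1'+R_2<R$, both budgets hold for large $d$. No address
depends on a returned bit. Letting $R_1\uparrow R-R_2$ completes the proof.
\end{proof}

\end{document}
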